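\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Prp}[Lma]{Proposition}
\newtheorem{Thm}[Lma]{Theorem}
\newtheorem{Cor}[Lma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lma]{Definition}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\ID}[1]{\widehat{\mathrm{ID}}_{#1}}
\newcommand{\IID}[1]{\widehat{\mathrm{ID}}{}^{\mathrm{i}}_{#1}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\rL}{\mathsf{L}}
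\newcommand{\rR}{\mathsf{R}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\nn}{{\sim}{\sim}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}

\title{The conservativity of fixpoints beyond intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The intuitionistic theory of strictly positive fixpoints is conservative over Heyting arithmetic, whereas its classical counterpart proves the consistency of Peano arithmetic. This paper locates the boundary between the two. We show that conservativity persists, for all arithmetic sentences and all finite iterations, when both theories are based on G\"odel--Dummett logic $\LC$. Moreover, $\LC$ is the greatest intermediate propositional logic with this property: over any logic not contained in it, the fixpoint theory has the same $\Pi_2$ theorems as the classical one. Conservativity also holds for the logic of weak excluded middle. Finally, over both intuitionistic logic and $\LC$, we determine all arithmetic theorems of the transfinitely iterated theories.
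\end{abstract}

\section{Introduction}

Let $\Phi(P;\vec x)$ be an arithmetic formula with an additional predicate symbol $P$. It is a \emph{strictly positive operator form} if $P$ never occurs within the antecedent of an implication. For each such form the theory $\IID1$ adds to Heyting arithmetic ($\HA$) a predicate $\I_\Phi$ and the axiom
\begin{equation}\label{eq:fix}
  \forall \vec x\,(\I_\Phi(\vec x)\leftrightarrow\Phi(\I_\Phi;\vec x)),
\end{equation}
with induction for the enlarged language. Repeating this step gives the theories $\IID n$ and their union $\IID{<\omega}$. Over classical logic the axioms of $\IID1$ give the theory $\ID1$, which proves the consistency of Peano arithmetic ($\PA$); see \cite{Feferman}.

Buchholz \cite{Buchholz97} discovered that the intuitionistic theories are much weaker. He obtained conservativity over $\HA$ for almost negative sentences and implication-free operator forms, and Arai \cite{Arai98} removed the restriction on the sentences. R\"uede and Strahm \cite{RS} treated all strictly positive forms, including transfinite iterations, for negative and $\Pi_2$ sentences. Arai \cite{Arai11} then proved that $\IID{<\omega}$ is conservative over $\HA$ for all arithmetic sentences. Granberg Olsson and Leigh \cite{GOL} gave a new proof for $\IID1$ by realizability and partial satisfaction predicates, and raised the question of transfinite iterations.

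All of this work concerns intuitionistic logic. As Arai notes in \cite{Arai15}, one may add excluded middle for \emph{arithmetic} formulae to both sides, by the deduction theorem; what matters is the logic applied to the fixpoints. Our aim is to find out how far that logic can be strengthened. For an intermediate propositional logic $L$, let $T+L$ be $T$ with all instances of $L$ in the \emph{full} language of $T$. Write $\IPC$ for intuitionistic propositional logic and put
\[
  \KC=\IPC+(\neg p\lor\neg\neg p),\qquad \LC=\IPC+((p\to q)\lor(q\to p)).
\]
We prove the following.
\begin{enumerate}
\item For $L$ any of $\IPC$, $\KC$ and $\LC$, the theory $\IID{<\omega}+L$ is conservative over $\HA+L$ (Theorem~\ref{thm:cons}). The case $L=\IPC$ is the result of \cite{Arai11}, and contains that of \cite{GOL}.
\item If $L\not\subseteq\LC$, then $\IID1+L$ proves every $\Pi_2$ theorem of $\ID1$. Thus $\LC$ is the greatest logic for which conservativity holds, and the $\Pi_2$ theorems of $\IID1+L$ are determined for every $L$ (Theorem~\ref{thm:dich}).
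\item For $L$ either $\IPC$ or $\LC$ and $\omega\le\nu<\Gamma_0$, the arithmetic theorems of $\IID\nu+L$ are exactly those of $\HA+L$ with transfinite induction below an explicit ordinal $\nu^*$ (Theorem~\ref{thm:trans}).
\end{enumerate}

The closest earlier argument is Arai's in \cite{Arai11}, which builds on Mints \cite{Mints}. From it we take the plan of embedding proofs in an infinitary calculus and eliminating many strictly positive cuts in parallel, at the cost of finitely many exponentials. That argument uses sequents with a single conclusion. For $\LC$ we use several conclusions and an infinitary form of the rule of Sonobe \cite{Sonobe} and Corsi \cite{Corsi}. A derivation may then offer several witnesses for an existential formula without choosing among them, as in classical logic (compare \cite{Aschieri}). The new device is a \emph{net}, a finite collection of derivations which yield a sequent by cuts alone. Nets keep all the alternatives open, and we show that their reduction costs only three exponentials. For $\KC$ we combine nets with an idea from the Herbrand topos \cite{vdB}: weak excluded middle becomes harmless when witnesses need only be computably bounded.

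\subsection{Outline}

Section~\ref{sec:prel} fixes the theories and the ordinal notation. The infinitary calculus is introduced in section~\ref{sec:calc} and its cuts are eliminated in section~\ref{sec:nets}. Section~\ref{sec:KC} treats weak excluded middle, and section~\ref{sec:lower} contains the lower bounds. The main theorems are assembled in section~\ref{sec:conc}, where we also say what is left open.

\section{Preliminaries}\label{sec:prel}

We give $\HA$ symbols for the primitive recursive functions, which is a definitional extension. Formulae of this language are \emph{arithmetic}. We write $\neg A$ for $A\to\bot$ and $\top$ for $0=0$. The operator forms of $\IID{n+1}$ may contain the predicates of $\IID n$ in any position. An \emph{intermediate logic} is a set of classical tautologies which contains $\IPC$ and is closed under substitution and modus ponens. The instances of $L$ in $T+L$ may have free variables.

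Ordinals come from the standard notation system for $\Gamma_0$, with Veblen functions $\varphi_a$, where $\varphi_0(\beta)=\omega^\beta$, and natural sum $\#$; see \cite{Schutte}. For $\delta=\omega^{a_1}+\dots+\omega^{a_k}$ in Cantor normal form, put
\[
  \omega_\delta=\varphi_{a_1}\circ\dots\circ\varphi_{a_k}.
\]
Then $\omega_{\delta+\delta'}=\omega_\delta\circ\omega_{\delta'}$, and $\omega_n$ is $n$-fold exponentiation. Let $\varepsilon(\nu)$ be the least epsilon number above $\nu$ and let
\[
  \nu^*=\omega_\nu(\varepsilon(\nu)).
\]
For example, $\omega^*=\varepsilon_{\varepsilon_0}$.

A formula $A$ is \emph{progressive} if $\forall a\,(\forall b<a\,A(b)\to A(a))$. The schema $\TI(\gamma)$ says that progressive formulae hold below $\gamma$, and $\TI({<}\delta)$ is the union of these schemata for $\gamma<\delta$. By Gentzen's argument, over $\HA$ with induction for a given language, the schema $\TI(\gamma)$ for that language implies $\TI(\omega^\gamma)$. In particular $\HA\vdash\TI({<}\varepsilon_0)$.

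For $\omega\le\nu<\Gamma_0$, the theory $\IID\nu$ has a binary predicate $\I_\Phi$ for each arithmetic form $\Phi(P,Q;a,x)$ which is strictly positive in the unary symbol $P$ and arbitrary in the binary symbol $Q$. It extends $\HA$ by induction and $\TI(\nu)$ for all formulae, and by
\[
  \forall a<\nu\,\forall x\,\bigl(\I_\Phi(a,x)\leftrightarrow\Phi(\I_\Phi(a,\cdot),\J_\Phi(a,\cdot,\cdot);a,x)\bigr).
\]
Here $\J_\Phi(a,b,y)$ means $b<a<\nu\land\I_\Phi(b,y)$. We treat $\J_\Phi$ as a primitive symbol with this equivalence as its axiom.

\section{An infinitary calculus}\label{sec:calc}

Fix a proof of an arithmetic sentence $G$, either in $\IID{<\omega}+L$ (the \emph{finite case}) or in $\IID\nu+L$ (the \emph{transfinite case}). Keep only the finitely many fixpoint symbols on which the proof depends. Let $m\ge1$ bound the number of connectives and quantifiers in each of its formulae and in each of the relevant operator forms. Until the end of section~\ref{sec:KC}, a \emph{sentence} is a closed formula of this language with at most $m$ connectives and quantifiers. Closed terms are identified with their values.

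\subsection{Components and levels}

Every sentence is either disjunctive or conjunctive. A \emph{disjunctive} sentence $D$ has components $D_n$ and is read as $\bigvee_nD_n$. A \emph{conjunctive} sentence $C$ has components $(C^n,C_n)$ and is read as $\bigwedge_n(C^n\to C_n)$.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{disjunctive}&\text{components}&\text{conjunctive}&\text{components}\\\hline
\bot,\ \text{false equations}&\text{none}&\text{true equations}&\text{none}\\
A\lor B&A,\ B&A\land B&(\top,A),\ (\top,B)\\
\exists x\,B&B(n),\ n\in\mathbb N&\forall x\,B&(\top,B(n)),\ n\in\mathbb N\\
&&A\to B&(A,B)\\
&&\I_\Phi(\vec n)&(\top,\Phi(\I_\Phi;\vec n))
\end{array}
\]
In the transfinite case the new atoms are conjunctive, with a single component $(\top,B)$. For $\I_\Phi(a,n)$ with $a<\nu$, $B$ is the right side of the fixpoint axiom. For $\J_\Phi(a,b,n)$ with $b<a<\nu$ it is $\I_\Phi(b,n)$. Otherwise it is $\bot$.

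The \emph{level} of an arithmetic atom is $0$. Quantifiers preserve the level, $\land$ and $\lor$ take the maximum, and
\[
  \lev(A\to B)=\begin{cases}\lev B&\text{if }\lev A=0,\\ \max(\lev A+1,\lev B)&\text{otherwise.}\end{cases}
\]
In the finite case, $\I_\Phi(\vec t\,)$ has level $\max(1,\lev\Phi(\top;\vec x))$. In the transfinite case, if $a$ is a closed term with value below $\nu$, then $\J_\Phi(a,s,t)$ has level $1+m\cdot a$ and $\I_\Phi(a,t)$ has level $1+m\cdot(a+1)$. All other new atoms have level $m\cdot\nu$.

\begin{Lma}\label{lma:lev}
The sentences of level $0$ are the arithmetic ones. We have $\lev D_n\le\lev D$ and $\lev C_n\le\lev C$, and $\lev C^n$ is either $0$ or less than $\lev C$. There is a natural number $r\ge1$ such that all sentences have level below $r$ in the finite case, and below $\nu+r$ in the transfinite case.
\end{Lma}
\begin{proof}
Substituting numerals does not raise levels. By induction on a form $\Phi$ which is strictly positive in $P$, substituting atoms of level $\rho$ for $P$ gives level at most $\max(\rho,\lev\Phi(\top))$. This settles the fixpoint atoms, since in the transfinite case $\Phi(\top,\J_\Phi(a,\cdot,\cdot);a,n)$ has level at most $1+m\cdot a+m$. The other components are immediate. For the last claim, note that $m\cdot\nu<\nu+\omega$.
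\end{proof}

\subsection{Derivations}

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of sentences. The following are the inferences with conclusion $\Gamma\seq\Delta$. Throughout, $D$ is disjunctive, $C$ is conjunctive, $\Theta$ is a set of conjunctive sentences, and $n$ ranges over indices of components.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{inference}&\text{condition}&\text{premises}\\\hline
\Ax&\Gamma\cap\Delta\ne\emptyset&\text{none}\\
\Rep&&\Gamma\seq\Delta\\
\Cut_A&&\Gamma\seq\Delta,A\quad\text{and}\quad\Gamma,A\seq\Delta\\
\rL_D&D\in\Gamma&\Gamma,D_n\seq\Delta\quad\text{for each }n\\
\rR_{D,n}&D\in\Delta&\Gamma\seq\Delta,D_n\\
\rL_{C,n}&C\in\Gamma&\Gamma\seq\Delta,C^n\quad\text{and}\quad\Gamma,C_n\seq\Delta\\
\rS_\Theta&\emptyset\ne\Theta\subseteq\Delta&\Gamma,C^n\seq(\Theta\setminus\{C\}),C_n\quad\text{for each }C\in\Theta\text{ and }n
\end{array}
\]
The last is the Sonobe--Corsi rule, whose premises we index by the pairs $(C,n)$. To make formalisation in $\HA$ direct, we handle derivations through notations, following Buchholz \cite{Buchholz91}.

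\begin{Def}
A \emph{system} is a set $\cD$ of numbers, called \emph{derivations}, with functions assigning to each $d\in\cD$ a sequent $\Gamma_d\seq\Delta_d$, a last inference with that conclusion, ordinals $|d|$ and $\rk d$ (its \emph{height} and \emph{rank}), and a derivation $d[i]\in\cD$ for each premise index $i$. Each $d$ must be \emph{locally correct}:
\begin{enumerate}
\item each side of the sequent of $d[i]$ is included in the same side of premise $i$;
\item $|d[i]|<|d|$ and $\rk d[i]\le\rk d$;
\item if $d$ ends with $\Cut_A$, then $\lev A<\rk d$.
\end{enumerate}
The system is \emph{narrow} if $\Theta$ is a singleton in all its inferences $\rS_\Theta$. We put $\Delta^*_d=\Theta$ if $d$ ends with $\rS_\Theta$, and $\Delta_d^*=\Delta_d$ otherwise.
\end{Def}

\begin{Lma}[Embedding]\label{lma:emb}
Let $L$ be $\IPC$ or $\LC$. There is a primitive recursive system, verifiable in $\HA$ and narrow if $L=\IPC$, with a derivation of $\seq G$. It has rank $r$ and height below $\omega^2$ in the finite case, and rank $\nu+r$ and height below $\varepsilon(\nu)$ in the transfinite case.
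\end{Lma}
\begin{proof}
This is the usual embedding in $\omega$-logic: we derive all closed instances of each line of the proof. The narrow calculus simulates each rule of the intuitionistic sequent calculus in finitely many steps. Instances of the equality axioms, the quantifier-free axioms and the axioms for $\I_\Phi$ and $\J_\Phi$ have derivations of bounded finite height.

For induction, derive $B(0),\forall x\,(B(x)\to B(x+1))\seq B(n)$ with finite height by recursion on $n$, and apply $\rS$. For $\TI(\nu)$, derive $\forall b<a\,B(b)$ from the progressiveness of $B$, with height $\omega\cdot(a+1)$, by recursion on $a\le\nu$.

It remains to derive $(A\to B)\lor(B\to A)$. By two inferences $\rR$ it suffices to derive $\seq A\to B,B\to A$, and we apply $\rS$ to both sentences. If $A=B$, the only premise is an axiom. Otherwise one premise is $A\seq B\to A,B$, which follows by $\rS_{\{B\to A\}}$ from the axiom $A,B\seq A$. The other is symmetric.
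\end{proof}

Let $\Tr$ be the usual partial truth predicate for arithmetic sentences with at most $m$ connectives and quantifiers \cite[\S1.5]{Troelstra}. Then $\HA$ proves $\Tr(G)\leftrightarrow G$ and, for all arithmetic sentences $D$ and $C$,
\[
  \Tr(D)\leftrightarrow\exists n\Tr(D_n),\qquad \Tr(C)\leftrightarrow\forall n\,(\Tr(C^n)\to\Tr(C_n)).
\]
An arithmetic sequent $\Gamma\seq\Delta$ is \emph{true} if $\forall A\in\Gamma\,\Tr(A)\to\exists B\in\Delta\,\Tr(B)$.

\begin{Lma}[Soundness]\label{lma:sound}
For any arithmetically defined system, $\HA+\LC+\TI(\gamma)$ proves that every arithmetic sequent with a derivation of rank at most $1$ and height below $\gamma$ is true. For narrow systems $\LC$ is not needed.
\end{Lma}
\begin{proof}
We use induction on the height. All premises are arithmetic, and all inferences are intuitionistically sound except $\rS_\Theta$ with more than one sentence in $\Theta$.

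Consider such an inference, and assume that all of $\Gamma$ is true. By linearity for $\Tr$ and induction on the size of $\Theta$, there is $C\in\Theta$ such that $\Tr(B)\to\Tr(C)$ for every $B\in\Theta$. Suppose $\Tr(C^n)$. Premise $(C,n)$ gives either $\Tr(C_n)$, or $\Tr(B)$ for some $B\in\Theta$. In the second case we get $\Tr(C)$, and hence again $\Tr(C_n)$. As $n$ was arbitrary, $\Tr(C)$ holds.
\end{proof}

\section{Cut elimination}\label{sec:nets}

\subsection{Nets}

The components of a fixpoint atom are no simpler than the atom itself, so we must remove all cuts of a given level together.

\begin{Def}
Let $\rho\ge1$. A \emph{$\rho$-net} $N$ consists of a sequent $\Gamma\seq\Delta$, an ordinal $\kappa>0$, a finite set of pairs $(D,n)$ called \emph{links}, and two finite sets of derivations, the \emph{producers} and the \emph{consumers}. These derivations, tagged with their roles, are the \emph{members} of $N$. A set $X$ of sentences is \emph{admissible} for $N$ if
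\begin{itemize}
\item $\Gamma\subseteq X$ and $X\cap\Delta=\emptyset$,
\item $X$ meets $\Delta_p^*$ for every producer $p$, and
\item $D_n\in X$ implies $D\in X$, for every link $(D,n)$.
\end{itemize}
We require the following.
\begin{enumerate}
\item[(N1)] Every producer $p$ has $\rk p\le\rho$, $|p|<\omega^\kappa$ and $\Gamma_p\subseteq\Gamma$.
\item[(N2)] Every consumer $c$ has $\rk c\le\rho+1$ and $\Delta_c^*\subseteq\Delta$, and the sentences in $\Gamma_c\setminus\Gamma$ have level at most $\rho$.
\item[(N3)] Every admissible set includes $\Gamma_c$ for some consumer $c$.
\end{enumerate}
Let $\mu$ be the natural sum of $\omega^{|c|}$ over the consumers. Let $\pi$ be the natural sum of $|p|\mathbin\#|p|\mathbin\#1$ over the producers, plus the number of links. The net has rank $\rho$ and height
\[
  |N|=\omega^{\kappa+\omega^\mu}+\pi.
\]
\end{Def}

Only the finitely many sentences mentioned in the net matter in (N3), so this condition is decidable. Note that $\pi<\omega^\kappa$. Hence, for fixed $\kappa$, the height decreases whenever $(\mu,\pi)$ decreases lexicographically.

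\begin{Thm}\label{thm:net}
Let $\cD$ be a system. Let $\cD^+$ be the least set of formal terms which contains $\cD$ and every net with members in $\cD^+$. Then $\cD^+$ is a system, with the sequents, ranks and heights just given, and it is narrow if $\cD$ is. Its functions are uniformly primitive recursive in those of $\cD$, and these facts are verifiable in $\HA$.
\end{Thm}
\begin{proof}
We proceed by recursion on terms. Let $N$ be a $\rho$-net with locally correct members. We define its last inference and the nets $N[i]$ by the first applicable case below, making choices by least code. Data which are not mentioned stay unchanged. Conditions (N1) and (N2) for $N[i]$ always follow directly from the local correctness of the members and Lemma~\ref{lma:lev}. We check (N3) and the decrease in height.

\medskip\noindent
\emph{Case 1: $\Gamma$ meets $\Delta$.} The inference is $\Ax$.

\medskip\noindent
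\emph{Case 2: deleting some member leaves a net.} The inference is $\Rep$, and $N[0]$ is that net. Either $\mu$ or $\pi$ decreases.

This case applies if a member ends with $\Ax$. For such a producer $p$ the set $\Delta^*_p$ meets $\Gamma$, so $p$ imposes no condition on admissible sets. For such a consumer $c$ the set $\Gamma_c$ meets $\Delta$, so no admissible set includes it.

\medskip\noindent
\emph{Case 3: there is a link $(D,n)$ with $D\in\Delta$.} The inference is $\rR_{D,n}$. Add $D_n$ to $\Delta$ and delete the link, so that $\pi$ decreases. A set admissible for $N[0]$ omits $D_n$, and is therefore admissible for $N$.

\medskip\noindent
\emph{Case 4: a member $e$ ends with $\Rep$, with an $\rL$ on a sentence of $\Gamma$, or with an $\rR$ on a sentence of $\Delta$; or $e$ is a producer ending with a cut.} Give $N$ the same inference. To form $N[i]$, enlarge $\Gamma$ and $\Delta$ as premise $i$ prescribes and replace $e$ by $e[i]$. Either $\mu$ or $\pi$ decreases.

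Let $X$ be admissible for $N[i]$. It contains any sentence added on the left and omits any sentence added on the right. So if $e$ is a producer, $X$ still meets $\Delta_e^*$. In either case $X$ is admissible for $N$. If $e$ is a consumer and $\Gamma_e\subseteq X$, then $\Gamma_{e[i]}\subseteq X$. This gives (N3).

\medskip\noindent
\emph{Case 5: a producer $p$ ends with $\rR_{D,n}$.} The inference is $\Rep$. Replace $p$ by $p[0]$ and add the link $(D,n)$. Since $|p|$ is counted twice in $\pi$, the latter decreases. A set admissible for $N[0]$ meets $\Delta_p\cup\{D_n\}$. By the new link it meets $\Delta_p$, so it is admissible for $N$.

\medskip\noindent
\emph{Case 6: a consumer $c$ ends with $\Cut_A$.} Then $\lev A\le\rho$. Form $N'$ from $N$ by adding $A$ to $\Delta$ and replacing $c$ by $c[0]$. This is a net, as in case 4, and its value $\mu_0$ of $\mu$ is smaller.

The inference of $N$ is $\Rep$. Form $N[0]$ from $N$ by adding $N'$ as a producer, replacing $c$ by $c[1]$, and replacing $\kappa$ by $\kappa'=\kappa+\omega^{\mu_0}+1$. Note that $|N'|<\omega^{\kappa'}$. A set admissible for $N[0]$ is admissible for $N$. It meets $\Delta^*_{N'}\subseteq\Delta\cup\{A\}$, so it contains $A$, and (N3) follows. The value $\mu_1$ of $\mu$ for $N[0]$ is also smaller than $\mu$. Hence
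\[
  \kappa'+\omega^{\mu_1}=\kappa+\omega^{\mu_0}+1+\omega^{\mu_1}<\kappa+\omega^\mu,
\]
and $|N[0]|<|N|$.

\medskip
If none of these cases applies, every producer $p$ ends with $\rS$, so $\Delta_p^*$ contains only conjunctive sentences. Every consumer ends with $\rS$ or with an $\rL$ on a sentence outside $\Gamma$.

\medskip\noindent
\emph{Case 7: a consumer $c$ ends with $\rL_D$.} The inference is $\Rep$. Replace $c$ by the finitely many $c[n]$ for which $(D,n)$ is a link. Then $\mu$ decreases, and the admissible sets are unchanged.

Let $X$ be admissible. Suppose that $D_n\in X$ for some link $(D,n)$. Then $\Gamma_c\subseteq X$ implies $\Gamma_{c[n]}\subseteq X$, and we are done by (N3) for $N$. Otherwise $X\setminus\{D\}$ is closed under the links. It is admissible, because $D$ belongs neither to $\Gamma$ nor to any $\Delta_p^*$. So it includes the antecedent of some consumer, and that consumer is not $c$ because $D\in\Gamma_c$.

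\medskip\noindent
\emph{Case 8: a consumer $c$ ends with $\rL_{C,n}$.} By (N2) and Lemma~\ref{lma:lev} we have $\lev C^n<\rho$. The inference is $\Cut_{C^n}$. For $N[0]$, add $C^n$ to $\Delta$ and replace $c$ by $c[0]$; this is a net as in case 4. For $N[1]$, add $C^n$ to $\Gamma$ and replace $c$ by $c[1]$. Keep all producers, and add $p[C,n]$ for every producer $p$ with $C\in\Delta_p^*$. In both nets $\mu$ is smaller.

Let $X$ be admissible for $N[1]$, and hence for $N$. If $C_n\in X$, then $\Gamma_c\subseteq X$ implies $\Gamma_{c[1]}\subseteq X$ and we are done. If $C_n\notin X$, the added producers ensure that $X$ meets $\Delta_p^*\setminus\{C\}$ for every old producer $p$. Since $C$ is conjunctive and not in $\Gamma$, the set $X\setminus\{C\}$ is then admissible for $N$. It includes the antecedent of some consumer, which is not $c$.

\medskip\noindent
\emph{Case 9: all members end with $\rS$.} Let $Z$ be the union of the sets $\Delta_p^*$ over the producers. Let $\Theta$ consist of those sentences of $\Delta$ which lie in $\Delta_e^*$ for some member $e$. Write $\cl$ for closure under the links. Since cases 1 and 3 fail,
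\begin{equation}\label{eq:adm}
  \text{if $Y\subseteq Z\setminus\Theta$ meets every $\Delta_p^*$, then $\cl(\Gamma\cup Y)$ is admissible for $N$.}
\end{equation}
If $\Theta$ were empty there would be no consumers, and \eqref{eq:adm} with $Y=Z$ would contradict (N3). So we may take $\rS_\Theta$ as the inference. The net $N[C,n]$ has sequent $\Gamma,C^n\seq(\Theta\setminus\{C\}),C_n$, and every member $e$ with $C\in\Delta_e^*$ is replaced by $e[C,n]$. At least one member is replaced, so $(\mu,\pi)$ decreases.

Let $X$ be admissible for $N[C,n]$ and put $Y=(X\cap Z)\setminus\{C\}$. Then $Y$ is disjoint from $\Theta$. It also meets $\Delta_p^*$ for every old producer $p$. This is clear if $p$ was kept. If $p$ was replaced, then $X$ meets $(\Delta_p^*\setminus\{C\})\cup\{C_n\}$ and omits $C_n$. By \eqref{eq:adm}, some old consumer $c$ has $\Gamma_c\subseteq\cl(\Gamma\cup Y)\subseteq X$. Since $C^n\in X$, the set $X$ also includes the antecedent of $c[C,n]$ if $c$ was replaced. This proves (N3).

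\medskip
For narrowness, suppose that in case 9 all the sets $\Delta_e^*$ are singletons. If $\Delta_p^*\subseteq\Delta$ for some producer $p$, then $p$ by itself excludes all admissible sets. As case 2 fails, $p$ is the only member. Otherwise $\cl(\Gamma\cup Z)$ is the least admissible set. As case 2 fails, there is then exactly one consumer $c$, and $\Theta=\Delta_c^*$. Either way $\Theta$ is a singleton.

Whether a term is a net, and which inference it ends with, are computed from the sequents, ranks, heights and last inferences of its members. The term $N[i]$ is built from finitely many terms $e[j]$ with $e$ a member, and the indices $j$ are computed from $i$ and those data. So the definitions are primitive recursive. The verification above is an ordinary induction on terms, with decidable case distinctions.
\end{proof}

\begin{Cor}\label{cor:step}
If $\rho\ge1$ and $d\in\cD^+$ has rank at most $\rho+1$, then its sequent has a derivation $E^0_\rho d\in\cD^+$ of rank $\rho$ and height $\omega_3(|d|)$.
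\end{Cor}
\begin{proof}
Take the $\rho$-net with the sequent of $d$, sole consumer $d$, no producers, no links and $\kappa=1$.
\end{proof}

\subsection{Transfinite ranks}

The passage to transfinite ranks is ordinary predicative cut elimination \cite{Schutte}.

\begin{Lma}\label{lma:pred}
The system $\cD^+$ can be enlarged, preserving the conclusions of Theorem~\ref{thm:net} and Corollary~\ref{cor:step}, so that the following holds. For $\rho,a\ge1$ and $d$ of rank at most $\rho+\omega^a$, the sequent of $d$ has a derivation $E^a_\rho d$ of rank $\rho$ and height $\varphi_a(|d|)$.
\end{Lma}
\begin{proof}
Close the set of terms simultaneously under nets, the operations $E_\rho^a$, and the joining of two derivations by a cut. The treatment of nets is unaffected, as it used only the local correctness of their members.

If $d$ does not end with a cut, then $E^a_\rho d$ has the same last inference as $d$, and $(E^a_\rho d)[i]=E^a_\rho(d[i])$. If $d$ ends with $\Cut_A$, compute $b<a$ and $k\ge1$ with $\lev A<\rho+\omega^b\cdot k$. Join $E^a_\rho(d[0])$ and $E^a_\rho(d[1])$ by this cut to obtain $c$, of rank $\rho+\omega^b\cdot k$ and of height one more than the larger of their heights. Let $E^a_\rho d$ end with $\Rep$, and put
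\[
  (E^a_\rho d)[0]=E^b_\rho\,E^b_{\rho+\omega^b}\cdots E^b_{\rho+\omega^b\cdot(k-1)}\,c.
\]
The height decreases because $\varphi_a(|d|)$ is closed under successor, $\omega_3$ and $\varphi_b$.
\end{proof}

\section{Weak excluded middle}\label{sec:KC}

In this section the fixed proof of $G$ is in $\IID{<\omega}+\KC$. We use the narrow calculus, with extra initial sequents which decide negations. The resulting derivations are not recursive, but they have primitive recursive bounds.

A \emph{tree} is a function on codes of finite sequences of premise indices. It labels each node with a sequent, an inference, a rank and a height in a locally correct way, and is $0$ off the nodes. The nodes of a tree form a system, and every derivation in a system unfolds to a tree. A tree is \emph{$f$-bounded} if it is pointwise at most $f$. It is \emph{bounded} if it is $f$-bounded for some primitive recursive $f$, given by an index.

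We first argue classically, in $\ACA$, from an arbitrary set $V_0$ of arithmetic sentences. Put $\lambda_r=\omega^2$ and $\lambda_k=\omega_3(\lambda_{k+1})$ for $k<r$. Given $V_k$, a \emph{$k$-tree} is a narrow tree of rank at most $k+1$ and height below $\lambda_k$, in which every sequent $\Gamma\seq\Delta$ with $\Gamma\not\subseteq V_k$ is allowed as an \emph{extra axiom}. Write $\Gamma\vdash_kA$ if there is a bounded $k$-tree with root $\Gamma\seq A$. For $k<r$ put
\[
  V_{k+1}=\{A:\lev A\le k+1\text{ and }\Gamma\vdash_kA\text{ for some finite }\Gamma\subseteq V_k\}.
\]
By K\"onig's lemma, the existence of an $f$-bounded $k$-tree with a given root is $\Pi_1$ in $V_k$. So the finitely many sets $V_k$ exist by arithmetic comprehension.

We use one standard fact, which follows by induction on the definition of a primitive recursive functional. If its function arguments have primitive recursive bounds, then so has its value, and a bound can be computed from the given ones.

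\begin{Lma}\label{lma:KCstep}
Let $k<r$. If $\Pi\vdash_{k+1}A$ and $\Pi\subseteq V_{k+1}$, then $\Gamma\vdash_kA$ for some $\Gamma\subseteq V_k$. If $\Pi$ is empty, then $\Gamma$ can be taken empty, and a bound for the new tree can be computed from a bound for the old one independently of $V_0$.
\end{Lma}
\begin{proof}
Choose a finite $\Gamma\subseteq V_k$ and a bounded $k$-tree for $\Gamma\seq B$ for each $B\in\Pi$. Form the $(k+1)$-net with sequent $\Gamma\seq A$, these trees as producers, the given tree as sole consumer, and no links. We can choose $\kappa<\omega_2(\lambda_{k+1})$, so the net has height below $\lambda_k$. If $\Pi$ is empty, take $\Gamma=\emptyset$ and $\kappa=1$.

Consider the $(k+1)$-nets whose consumers are nodes of the given tree, and whose producers are nodes of the chosen $k$-trees or again such nets. The construction of Theorem~\ref{thm:net} stays within this class. We modify it in two ways. First, before case 1, a net whose antecedent is not included in $V_k$ is declared an extra axiom. This covers every net with a producer which is an extra axiom. Second, a net might pass cases 1--8 while one of its consumers is an extra axiom. Call such a net \emph{stuck}, and give it a default inference without premises.

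The unfolding of a net is primitive recursive in its code, the finitely many given trees and the characteristic function of $V_k$. It therefore has a bound of the kind claimed. It remains to prove, by transfinite induction below $\lambda_k<\varepsilon_0$, that the nets of each height are locally correct. By the proof of Theorem~\ref{thm:net} we need only show that they are not stuck.

Suppose that $N$ is stuck, with antecedent $\Gamma'\subseteq V_k$. All its producers end with $\rS$ on a singleton. As in the argument for narrowness, the failure of case 2 shows that $N$ has exactly one consumer $c$, and that $\Gamma_c\subseteq\cl(\Gamma'\cup Z)$. The producers have smaller height than $N$, so by the induction hypothesis they unfold to bounded $k$-trees. Relabelling their roots gives $\Gamma'\vdash_kB$ for each $B\in Z$. The same holds for $B\in\Gamma'$ by $\Ax$, and hence for all $B\in\cl(\Gamma'\cup Z)$ by $\rR$. The sentences of $\Gamma_c$ have level at most $k+1$, so $\Gamma_c\subseteq V_{k+1}$. Thus $c$ is not an extra axiom, a contradiction.
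\end{proof}

\begin{Lma}\label{lma:KCalt}
There is a primitive recursive $g$ such that $\ACA$ proves the following. For every $V_0$, either $\bot\in V_1$ or there is a $g$-bounded $0$-tree for $\seq G$.
\end{Lma}
\begin{proof}
Suppose $\bot\notin V_1$. By Lemma~\ref{lma:KCstep}, $\bot\in V_{k+2}$ implies $\bot\in V_{k+1}$, so $\bot\notin V_r$. Consequently $B$ and $\neg B$ are never both in $V_r$. Indeed, an $(r-1)$-tree may cut on any sentence, so the two witnessing trees would combine to give $\bot\in V_r$.

Hence one of $B\seq\bot$ and $\neg B\seq\bot$ is an extra axiom for $r$-trees, and $\seq\neg B\lor\neg\neg B$ follows by $\rS$ and $\rR$. The embedding of Lemma~\ref{lma:emb} now gives an $r$-tree for $\seq G$. It is primitive recursive in the characteristic function of $V_r$, so it has a bound independent of $V_0$. Apply Lemma~\ref{lma:KCstep} $r$ times.
\end{proof}

\begin{Prp}\label{prp:KC}
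$\HA+\KC\vdash G$.
\end{Prp}
\begin{proof}
Let $\Der(f,\Gamma\seq A)$ say that, for every $l$, the first $l$ sequences can be labelled below $f$ without violating any condition on a $0$-tree with root $\Gamma\seq A$. This is $\Pi_1$ in $V_0$. By Lemma~\ref{lma:KCalt}, $\ACA$ proves
\begin{equation}\label{eq:der}
  \bigl(\forall f\,\forall\Gamma\subseteq V_0\ \neg\Der(f,\Gamma\seq\bot)\bigr)\to\Der(g,{}\seq G).
\end{equation}
So does $\PA$ with a predicate for $V_0$ and full induction, since the definable sets of any of its models form a model of $\ACA$.

Now work in $\HA+\KC$, and let $V_0$ consist of the arithmetic sentences $B$ with $\neg\neg\Tr(B)$. This predicate is decidable by $\KC$. The formula \eqref{eq:der} is built from decidable formulae by $\forall$, $\to$ and $\neg$. It therefore holds by the negative translation, with $V_0$ treated as atomic.

Next, $\Der(f,\Gamma\seq A)$ yields a definable $0$-tree. Call a finite labelling \emph{extendible} if it has correct $f$-bounded extensions of every greater length. This property is a universal quantification of a decidable one, so it is stable under double negation and hence decidable by $\KC$. Suppose that none of the finitely many one-step extensions of an extendible labelling were extendible. Then, under a double negation, there would be a common length at which they all fail, which is absurd. So one of them is extendible. By induction, always choosing the least one defines a total function, and this is the required tree.

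The extra axioms of a $0$-tree are true, since $B\notin V_0$ implies $\neg\Tr(B)$. Hence Lemma~\ref{lma:sound}, with $\gamma=\lambda_0<\varepsilon_0$, applies to these trees. If $\Gamma\subseteq V_0$ is finite, then $\neg\neg\forall B\in\Gamma\,\Tr(B)$, so $\Der(f,\Gamma\seq\bot)$ is impossible. By \eqref{eq:der} we obtain $\Der(g,{}\seq G)$, and soundness gives $G$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Logics for which conservativity fails}

Put $\bd_0=\bot$ and $\bd_{k+1}=p_{k+1}\lor(p_{k+1}\to\bd_k)$. The next lemma goes back to Hosoi \cite{Hosoi}. We include the short proof.

\begin{Lma}\label{lma:hosoi}
An intermediate logic which contains none of the formulae $\bd_n$ is contained in $\LC$.
\end{Lma}
\begin{proof}
Let $b_k$ be the class of $\bd_k$ in the Lindenbaum algebra of the logic. Intuitionistically, $b_k\le b_{k+1}$ and $(b_{k+1}\to b_k)=b_k$. Hence $(b_j\to b_i)=b_i$ whenever $i<j$. As no $b_k$ equals $1$, the elements $b_0<\dots<b_n<1$ form a subalgebra for each $n$. So the logic is valid in all finite chains, whose logic is $\LC$ \cite{Dummett}.
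\end{proof}

We now use the negative translation with an arbitrary formula in place of $\bot$, in the manner of Friedman \cite{Friedman}.

\begin{Lma}\label{lma:transl}
Suppose $\ID1\vdash\forall u\,\sigma(u)$, where $\sigma$ is an equation or an existentially quantified equation. There is a strictly positive operator form $F(P;x)$ with the following property. Let $\theta$ and $R(x)$ be formulae of $\IID1$, with $x$ not free in $\theta$, and write ${\sim}B$ for $B\to\theta$. Then $\IID1$ proves that
\[
  \forall x\,(R(x)\leftrightarrow\theta\lor F(R;x))\qquad\text{and}\qquad\forall x\,(\nn R(x)\to R(x))
\]
together imply $\nn\sigma(u)$.
\end{Lma}
\begin{proof}
Put the operator forms used in the classical proof into negation normal form. For each subformula occurrence $B(\vec x)$ of such a form $\Phi$, introduce a predicate $R_B$ with an axiom $R_B(\vec x)\leftrightarrow F_B$. If $B$ is an equation or a negated equation, then $F_B$ is $B$. If $B$ is $P(\vec t\,)$, then $F_B$ is $R_\Phi(\vec t\,)$. Otherwise $F_B$ applies the main connective or quantifier of $B$ to the predicates for its immediate subformulae. These axioms make $R_\Phi$ a fixpoint of $\Phi$, so with classical logic and full induction they prove $\forall u\,\sigma(u)$. Code $R_B(\vec x)$ as $R(\langle B,\vec x\rangle)$, and let $F(R;x)$ be $\bigvee_B\exists\vec x\,(x=\langle B,\vec x\rangle\land F_B)$.

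Translate this classical proof by replacing $\bot$ with $\theta$ and prefixing $\nn$ to the other atoms, to disjunctions and to existential formulae. The translation validates classical logic, the arithmetic axioms and induction. Assume the two displayed formulae. By the second, $\nn R_B$ is equivalent to $R_B$. It follows that the translation of $F_B$ is equivalent to $\nn F_B$; here we use that $\nn$-stable formulae are closed under $\land$ and $\forall$, and that equations are decidable. By the first,
\[
  \nn F_B\leftrightarrow\nn(\theta\lor F_B)\leftrightarrow\nn R_B.
\]
So the translated axioms hold. We obtain the translation of $\sigma(u)$, which is equivalent to $\nn\sigma(u)$.
\end{proof}

\begin{Prp}\label{prp:lower}
If $L\not\subseteq\LC$, then $\IID1+L$ proves every $\Pi_2$ theorem of $\ID1$.
\end{Prp}
\begin{proof}
By Lemma~\ref{lma:hosoi}, $L$ contains some $\bd_n$. Let $\sigma$ and $F$ be as in Lemma~\ref{lma:transl}. Put $\theta_0(u)=\sigma(u)$, and for $k<n$ take predicates satisfying
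\[
  \theta_{k+1}(u,x_1,\dots,x_{k+1})\leftrightarrow\theta_k(u,x_1,\dots,x_k)\lor F(\theta_{k+1}(u,x_1,\dots,x_k,\cdot);x_{k+1}).
\]
These equivalences are simultaneously strictly positive. After coding tuples they are thus given by a single fixpoint of $\IID1$. Note that $\theta_k\to\theta_{k+1}$. Let $H_k$ be $(\theta_{k+1}\to\theta_k)\to\theta_k$. We prove
\begin{equation}\label{eq:tower}
  H_0\land\dots\land H_{k-1}\to\theta_k
\end{equation}
by downward induction on $k\le n$.

For $k=n$, assume $H_0,\dots,H_{n-1}$ and substitute $\theta_j$ for $p_j$. We claim that $\bd_j\to\theta_j$ for each $j\le n$. This is trivial for $j=0$. If it holds for $j$, then $\bd_{j+1}$ implies $\theta_{j+1}\lor(\theta_{j+1}\to\theta_j)$, which implies $\theta_{j+1}$ by $H_j$. As $\bd_n\in L$, we get $\theta_n$.

Suppose \eqref{eq:tower} holds for $k+1$, and assume $H_0,\dots,H_{k-1}$. These do not contain $x_{k+1}$, so $\forall x_{k+1}\,(H_k\to\theta_{k+1})$. This is the second hypothesis of Lemma~\ref{lma:transl} for $\theta=\theta_k$ and $R=\theta_{k+1}$, and the first holds by construction. Hence $(\sigma(u)\to\theta_k)\to\theta_k$. Since $\sigma(u)\to\theta_k$, we conclude $\theta_k$.

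The case $k=0$ of \eqref{eq:tower} is $\sigma(u)$.
\end{proof}

Full conservativity does not pass from $\LC$ to all weaker logics.

\begin{Prp}\label{prp:fork}
Let $L_0=\IPC+\bigl(q\lor(q\to\neg p\lor\neg\neg p)\bigr)$. Then $L_0\subseteq\KC\subseteq\LC$, but $\IID1+L_0$ is not conservative over $\HA+L_0$.
\end{Prp}
\begin{proof}
The inclusions are clear. By Orey \cite{Orey}, there is a sentence $\chi$ such that $\PA$ interprets both $\PA+\chi$ and $\PA+\neg\chi$. Put $\theta=\neg\chi\lor\neg\neg\chi$. Let the equation $\sigma(u)$ say that $u$ is not a proof of a contradiction in $\PA$. Take $F$ from Lemma~\ref{lma:transl}, and let $R$ be a fixpoint of $\theta\lor F(P;x)$. The logic $L_0$ gives $R(x)\lor{\sim}R(x)$. Since $\theta\to R(x)$, it follows that $\nn R(x)\to R(x)$. The lemma yields $\nn\sigma(u)$, so
\[
  \IID1+L_0\vdash\exists u\,\neg\sigma(u)\to\theta.
\]

Now take $M\models\PA+\exists u\,\neg\sigma(u)$. The interpretations define in $M$ models $M_1\models\PA+\chi$ and $M_2\models\PA+\neg\chi$, with definable embeddings of $M$ into each. Form the Kripke model with root $M$ and two leaves $M_1$ and $M_2$. Forcing of each formula at the root is definable in $M$, so induction is forced and we have a model of $\HA$; this is Smory\'nski's method \cite[Chapter V]{Troelstra}. It validates $L_0$, because a formula not forced at the root can hold only at the leaves, where logic is classical. The root forces $\exists u\,\neg\sigma(u)$ but not $\theta$.
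\end{proof}

\subsection{Well-ordering proofs}

The following adapts the familiar predicative well-ordering proof \cite{Schutte}. We give the details to show that intuitionistic logic suffices.

\begin{Prp}\label{prp:wo}
For $\omega\le\nu<\Gamma_0$, the theory $\IID\nu$ proves $\TI({<}\nu^*)$ for arithmetic formulae.
\end{Prp}
\begin{proof}
Let $A$ be arithmetic and assume that it is progressive. Write $c\subseteq X$ for $\forall b<c\,X(b)$, and let $\xi-\eta$ be the ordinal with $\eta+(\xi-\eta)=\xi$. Put $X_0=A$, and for $0<\xi\le\nu$ let
\[
  X_\xi(b)\leftrightarrow\forall\eta<\xi\,\forall c\,\bigl(c\subseteq X_\eta\to c+\omega_{\xi-\eta}(b)\subseteq X_\eta\bigr).
\]
The stages below $\nu$ come from an operator form which refers only to earlier stages, with the parameters of $A$ coded into its argument. The stage $X_\nu$ is then explicitly defined. Taking $c=0$ shows that $X_\xi(b)$ implies $\omega_{\xi-\eta}(b)\subseteq X_\eta$.

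We prove by $\TI(\nu)$ that all the $X_\xi$ are progressive. Let $\xi>0$, assume this for the earlier stages, and suppose $b\subseteq X_\xi$.

First let $\xi=\zeta+1$, and suppose $c\subseteq X_\zeta$. Then $c+\omega^b\subseteq X_\zeta$. For $b=0$ this is the progressiveness of $X_\zeta$. For $b>0$, induction on $n$ gives $c+\omega^{b'}\cdot n\subseteq X_\zeta$ for each $b'<b$, which suffices. This proves the clause for $\eta=\zeta$. In particular $\omega^b\subseteq X_\zeta$, so $X_\zeta(\omega^b)$, and this gives the clauses for $\eta<\zeta$.

Next let $\xi=\xi_0+\omega^a$ with $a>0$. Let $Y(c)$ say that $c\subseteq X_\zeta$ whenever $\xi_0\le\zeta<\xi$. Then $Y$ contains $0$ and is closed under successor. It contains $\varphi_a(b')$ for $b'<b$, since $X_\xi(b')$ and $\xi-\zeta=\omega^a$. It is closed under $\varphi_{a'}$ for $a'<a$, since $Y(c)$ implies $X_{\zeta+\omega^{a'}}(c)$. Every ordinal below $\varphi_a(b)$ lies below some $\varphi_{a'}^n(0)$ or $\varphi_{a'}^n(\varphi_a(b')+1)$ with $a'<a$ and $b'<b$. Hence $Y(\varphi_a(b))$, so $X_\zeta(\varphi_a(b))$ whenever $\xi_0\le\zeta<\xi$. Given $\eta<\xi$, choose such a $\zeta$ above $\eta$. The clause for $\eta$ follows because $\omega_{\zeta-\eta}(\varphi_a(b))=\omega_{\xi-\eta}(b)$.

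Thus $X_\nu$ is progressive. For each $\beta<\varepsilon(\nu)$ the theory proves $\TI(\beta+1)$ for all formulae. Hence it proves $X_\nu(\beta)$, and so $\omega_\nu(\beta)\subseteq A$. These ordinals are cofinal in $\nu^*$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We can now prove the results announced in the introduction.

\begin{Thm}\label{thm:cons}
For $L\in\{\IPC,\KC,\LC\}$, the theory $\IID{<\omega}+L$ is conservative over $\HA+L$.
\end{Thm}
\begin{proof}
Let $G$ be an arithmetic sentence provable in $\IID{<\omega}+L$. For $\KC$ apply Proposition~\ref{prp:KC}. Otherwise Lemma~\ref{lma:emb} gives a derivation of $\seq G$ of rank $r$ and height below $\omega^2$. Applying Corollary~\ref{cor:step} $r-1$ times gives one of rank $1$ and height below $\varepsilon_0$. It lies in a primitive recursive system which is verifiable in $\HA$, and which is narrow if $L=\IPC$. Since $\HA\vdash\TI({<}\varepsilon_0)$, Lemma~\ref{lma:sound} gives $\HA+L\vdash G$.
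\end{proof}

\begin{Thm}\label{thm:dich}
The following are equivalent for every intermediate logic $L$.
\begin{enumerate}
\item $L\subseteq\LC$.
\item $\IID{<\omega}+L$, with excluded middle for arithmetic formulae, is conservative over $\PA$.
\item $\IID{<\omega}+L$ is conservative over $\HA$ for negative and $\Pi_2$ sentences.
\item $\IID1+L$ does not prove the consistency of $\PA$.
\end{enumerate}
If they fail, then $\IID1+L$ and $\ID1$ have the same $\Pi_2$ theorems. In particular, $\LC$ is the greatest intermediate logic $L$ for which $\IID1+L$ is conservative over $\HA+L$.
\end{Thm}
\begin{proof}
Theorem~\ref{thm:cons} for $\LC$ and the deduction theorem give $1\Rightarrow2$. Since $\PA$ is conservative over $\HA$ for negative and $\Pi_2$ sentences, $2\Rightarrow3$. The second incompleteness theorem gives $3\Rightarrow4$. Proposition~\ref{prp:lower} gives $4\Rightarrow1$ and the claim about $\Pi_2$ theorems. Finally, conservativity over $\HA+L$ implies 4, because $\HA+L\subseteq\PA$, and it holds for $\LC$ by Theorem~\ref{thm:cons}.
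\end{proof}

\begin{Thm}\label{thm:trans}
Let $L\in\{\IPC,\LC\}$ and $\omega\le\nu<\Gamma_0$. Then $\IID\nu+L$ is a conservative extension of $\HA+L+\TI({<}\nu^*)$.
\end{Thm}
\begin{proof}
It is an extension by Proposition~\ref{prp:wo}. Let $G$ be an arithmetic theorem of $\IID\nu+L$. Lemma~\ref{lma:emb} gives a derivation of $\seq G$ of height $\beta<\varepsilon(\nu)$ and rank $\lambda+k$, where $\lambda$ is the greatest limit ordinal not exceeding $\nu$ and $k$ is finite. Apply Corollary~\ref{cor:step} $k$ times to reach rank $\lambda=1+\lambda$. Then apply Lemma~\ref{lma:pred} to the terms of the Cantor normal form of $\lambda$, from last to first. The result has rank $1$ and height
\[
  \omega_\lambda(\omega_{3k}(\beta))<\omega_\lambda(\varepsilon(\nu))=\nu^*.
\]
Lemma~\ref{lma:sound} completes the proof.
\end{proof}

Thus conservativity over $\HA$ ends exactly at $\omega$ iterations, where the arithmetic theorems become those of $\HA+\TI({<}\varepsilon_{\varepsilon_0})$. This supplies the transfinite conservation theorem envisaged in \cite{GOL}, although by a different method.

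The place where $\LC$ parts from classical logic is visible in cases 7 and 8 of Theorem~\ref{thm:net}. A producer may collect several witnesses for a disjunctive sentence, but it must give up that sentence before it opens a conjunctive one. A consumer is therefore replaced by only finitely many smaller ones. A classical derivation can return to the disjunctive sentence later. It also matters that the rules for the quantifiers remain intuitionistic. With double negation shift for all formulae, every theorem of $\ID1$ would hold under a double negation, and the consistency of $\PA$ would follow.

Two questions are left open. Theorem~\ref{thm:dich} settles conservativity over $\PA$ for every intermediate logic, but we have not classified the logics strictly below $\LC$ for which $\IID1+L$ is fully conservative over $\HA+L$. By Theorem~\ref{thm:cons} and Proposition~\ref{prp:fork} both behaviours occur there; the logics of bounded width are a natural next case. We also do not know whether Theorem~\ref{thm:trans} holds for $\KC$, since the construction of the sets $V_k$ uses that there are only finitely many levels.

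\end{document}
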